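\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{notation}[thm]{Notation}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Primitive integral matrices of small dimension]{Primitive integral matrices with given spectral radius and small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lind proved that every Perron number is the spectral radius of an integral primitive matrix. Yazdi bounded the dimension needed for an irreducible matrix in terms of the algebraic degree $d$, the spectral ratio $\rho$, and the discriminant or the minimal Hermite-like thickness of the number field. We give a short, elementary proof of Yazdi's theorem by writing down a primitive matrix of dimension at most $2d\log(25d)/(1-\rho)$. In particular, no arithmetic information about the number field is needed.
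\end{abstract}

\section{Introduction}

A \emph{Perron number} is a real algebraic integer $\lambda\geq 1$ whose other Galois conjugates all have absolute value less than $\lambda$. A non-negative square matrix $A$ is \emph{irreducible} if each position is positive in some power $A^k$ with $k\geq 1$, and \emph{primitive} if a single $k$ works for all positions. By the Perron--Frobenius theorem, an integral primitive matrix has a Perron number as its spectral radius, and Lind \cite{Lind} showed that all Perron numbers arise in this way. We are concerned with how large the matrix has to be. In dynamical terms, this is the number of vertices needed to present an edge shift of entropy $\log\lambda$.

\begin{definition}
Let $\lambda=\lambda_1,\lambda_2,\dots,\lambda_d$ be the Galois conjugates of a Perron number of degree $d\geq2$. The \emph{spectral ratio} of $\lambda$ is $\rho=\max_{i\geq2}|\lambda_i|/\lambda\in(0,1)$.
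\end{definition}

\begin{notation}
Write $d_{PF}(\lambda)$ for the minimal dimension of an integral primitive matrix with spectral radius $\lambda$, called the \emph{Perron--Frobenius degree}. Write $d_{PF}^{irr}(\lambda)$ for the same minimum over integral irreducible matrices. Thus $d_{PF}^{irr}(\lambda)\leq d_{PF}(\lambda)$.
\end{notation}

Our aim is a simple proof of the following result \cite[Theorem 1.3]{YazdiUpper}. Here $D_{\mathbb K}$ is the discriminant of a number field $\mathbb K$, and $\tau_{\min}(\mathcal O_{\mathbb K})$ is the minimal Hermite-like thickness of its ring of integers, which is recalled in Section \ref{sec:arithmetic}.

\begin{thm}[Yazdi]\label{thm:yazdi}
If $\lambda$ is a Perron number of degree $d\geq3$ with spectral ratio $\rho$, and $\mathbb K=\mathbb Q(\lambda)$, then
\[
d_{PF}^{irr}(\lambda)\leq\Big(\frac{8d}{1-\rho}\Big)^{d^2}\min\Big\{\tau_{\min}(\mathcal O_{\mathbb K})^{\frac d2},\ \sqrt{|D_{\mathbb K}|}\Big\}.
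\]
\end{thm}

It turns out to be easier to prove a stronger statement. Logarithms are natural throughout.

\begin{thm}\label{thm:main}
If $\lambda$ is a Perron number of degree $d\geq2$ with spectral ratio $\rho$, then
\[
d_{PF}(\lambda)\leq\frac{2d\log(25d)}{1-\rho}.
\]
\end{thm}

\begin{remark}
The proof does not assume Lind's theorem, so it reproves that theorem as well. Since the matrix is primitive, Theorem \ref{thm:main} also contains the bound for $d_{PF}(\lambda)$ in \cite[Theorem 1.6]{YazdiUpper}. Yazdi asked whether there is a bound depending only on $d$ and $\rho$, expecting that there is none, and whether for Pisot numbers there is one depending only on $d$ \cite[Questions 5.2 and 5.4]{YazdiUpper}. Both answers are positive; see Example \ref{ex:pisot} for the second.
\end{remark}

\subsection{Previous work}
The proofs of Lind's theorem by Lind \cite{Lind} and Thurston \cite{Thurston} are geometric: they find lattice points generating a semigroup that is preserved by multiplication by $\lambda$. Yazdi \cite{YazdiUpper} made Thurston's argument quantitative. He builds an invariant polyhedral cone, moves its generators to lattice points, checks that it is still invariant, and counts the generators of the semigroup by a volume estimate. The discriminant then enters through an inequality of Banaszczyk and Bayer Fluckiger. We know of no other proof of Theorem \ref{thm:yazdi}; see \cite{RZ} for a recent survey. In the opposite direction, $d_{PF}$ is unbounded on cubic Perron numbers \cite{YazdiLower}, so $\rho$ cannot be omitted from Theorem \ref{thm:main}.

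Our argument uses two older ideas. The first is to pass to a high power of a dominant root in order to gain positivity. It appears in Soittola's theorem on positive rational sequences \cite{Soittola,BR}, whose connection with non-negative matrices is treated by Perrin \cite{Perrin}, and in Handelman's work on eventually positive matrices \cite{Handelman}. The way back from $\lambda^N$ to $\lambda$, at the cost of multiplying the dimension by $N$ and losing primitivity, is standard; see \cite[Theorem 3]{Lind}.

The second idea comes from the non-negative inverse eigenvalue problem. A list with one positive entry, all others negative, and non-negative sum is the spectrum of a non-negative matrix \cite{Suleimanova}, and a companion matrix will do \cite{Perfect,Friedland}. \v Smigoc \cite{Smigoc} extended the realisability to a sector around the negative axis. Laffey and \v Smigoc \cite{LS} treated the left half-plane using a companion matrix plus a scalar matrix. Lemma \ref{lem:signs} is a result of this kind, and we claim no novelty for it. Our contribution is to apply it to the algebraic integer $\lambda^N-\lambda-t$, which gives integrality, primitivity and the dimension bound together.

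\subsection{Idea of the proof}
For large $N$, the number $\lambda^N-\lambda$ is far larger than its other conjugates. Subtract an integer $t$ of intermediate size. Then $\gamma=\lambda^N-\lambda-t$ is still large and positive, while its other conjugates are close to $-t$. This forces $\gamma^d$ to be a positive integral combination of $1,\gamma,\dots,\gamma^{d-1}$. Together with $\lambda^N=t+\lambda+\gamma$, this relation shows that multiplication by $\lambda$ acts on the $dN$ positive numbers
\[
\lambda^j\gamma^k\qquad(0\leq j<N,\ 0\leq k<d)
\]
by a non-negative integral matrix. The terms $t$ and $\lambda$ create cycles of lengths $N$ and $N-1$ in its graph, which make it primitive.

\subsection{Plan of the paper}
Section \ref{sec:prelim} contains two lemmas, and Section \ref{sec:proof} combines them to prove Theorem \ref{thm:main}. Section \ref{sec:arithmetic} compares the two bounds and so proves Theorem \ref{thm:yazdi}. We end with two questions in Section \ref{sec:questions}.

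\section{Preliminaries}\label{sec:prelim}

\subsection{Signs of coefficients}

\begin{lem}\label{lem:signs}
Let $z_2,\dots,z_d$ be a list of complex numbers that is invariant under complex conjugation, and let $\gamma$ be real. Assume that
\[
0<|z_i|\leq2\operatorname{Re}z_i\quad\text{for every }i,\qquad\text{and}\qquad z_2+\dots+z_d<\gamma.
\]
Then $(x-\gamma)(x+z_2)\cdots(x+z_d)=x^d-b_1x^{d-1}-\dots-b_d$ with every $b_k>0$.
\end{lem}

\begin{proof}
Pairing the non-real $z_i$ with their conjugates writes $\prod_i(x+z_i)$ as a product of factors $x+a$ and $x^2+ax+c$, where $a>0$ and $0<c\leq a^2$. The numbers $a$ add up to $\sum_i z_i<\gamma$.

Start with $x-\gamma$ and multiply by these factors one at a time. Suppose that the product so far is $G=x^n-g_1x^{n-1}-\dots-g_n$ with $g_1,\dots,g_n>0$, and set $g_k=0$ for $k>n$. The coefficient $g_1$ is $\gamma$ minus the numbers $a$ already used, so it exceeds the number $a$ in the next factor. The next product is one of
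\begin{align*}
(x+a)G&=x^{n+1}-(g_1-a)x^n-\sum_{k=2}^{n+1}(g_k+ag_{k-1})x^{n+1-k},\\
(x^2+ax+c)G&=x^{n+2}-(g_1-a)x^{n+1}-(g_2+ag_1-c)x^n\\
&\qquad\qquad-\sum_{k=3}^{n+2}(g_k+ag_{k-1}+cg_{k-2})x^{n+2-k}.
\end{align*}
Every bracket on the right is positive, because $g_1>a$ and $ag_1>a^2\geq c$. The lemma follows by induction.
\end{proof}

\subsection{A primitive matrix}
We use two textbook facts about a non-negative matrix $A$; see \cite[Chapter 4]{LM}. First, if $Au=\lambda u$ for a vector $u$ with positive entries, then $\lambda$ is the spectral radius of $A$. Second, consider the graph with an edge $p\to q$ whenever $A_{pq}>0$. If it is strongly connected and has two cycles of coprime lengths, then $A$ is primitive.

\begin{lem}\label{lem:matrix}
Let $\lambda>0$ be real, and let $N\geq2$, $d\geq 2$ and $t\geq1$ be integers. Assume that $\gamma=\lambda^N-\lambda-t$ is positive, and that
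\[
\gamma^d=b_1\gamma^{d-1}+\dots+b_d
\]
for some positive integers $b_1,\dots,b_d$. Then $\lambda$ is the spectral radius of an integral primitive matrix of dimension $dN$.
\end{lem}

\begin{proof}
For $0\leq j<N$ and $0\leq k<d$, put $u_{j,k}=\lambda^j\gamma^k>0$. Since $\lambda^N=t+\lambda+\gamma$, we have
\begin{align*}
\lambda u_{j,k}&=u_{j+1,k}&&(j<N-1),\\
\lambda u_{N-1,k}&=t\,u_{0,k}+u_{1,k}+u_{0,k+1}&&(k<d-1),\\
\lambda u_{N-1,d-1}&=t\,u_{0,d-1}+u_{1,d-1}+b_1u_{0,d-1}+\dots+b_du_{0,0}.
\end{align*}
The coefficients on the right form the rows of a non-negative integral matrix $A$, indexed by the pairs $(j,k)$, with $Au=\lambda u$. Hence $A$ has spectral radius $\lambda$. Its graph is strongly connected, because the cycle
\[
(0,0)\to\dots\to(N-1,0)\to(0,1)\to\dots\to(N-1,d-1)\to(0,0)
\]
visits every vertex. The edges from $(N-1,0)$ to $(0,0)$ and to $(1,0)$ close up cycles of lengths $N$ and $N-1$. So $A$ is primitive.
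\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{mainagain}
If $\lambda$ is a Perron number of degree $d\geq2$ with spectral ratio $\rho$, then
\[
d_{PF}(\lambda)\leq\frac{2d\log(25d)}{1-\rho}.
\]
\end{mainagain}

\begin{proof}
Let $\lambda=\lambda_1,\dots,\lambda_d$ be the Galois conjugates of $\lambda$.

\medskip
\textbf{Step 1: Choosing the exponent $N$.}

\smallskip
Let $N\geq2$ be the smallest integer with $\rho^{N-1}\leq(9d)^{-2}$. As $\log(1/\rho)\geq1-\rho$ and $9e<25$,
\begin{equation}\label{eq:N}
N\leq2+\frac{2\log(9d)}{\log(1/\rho)}\leq\frac{2\log(25d)}{1-\rho}.
\end{equation}
The product of the $\lambda_i$ is a non-zero integer, so $1\leq\lambda^d\rho^{d-1}\leq(\lambda^2\rho)^{d-1}$. Hence $\lambda\geq\rho^{-1/2}$, and $\lambda^{N-1}\geq9d$. Setting $L=\lambda^N/(9d)$, we obtain
\begin{equation}\label{eq:L}
1\leq\lambda\leq L,\qquad\text{and}\qquad|\lambda_i^N-\lambda_i|\leq\rho^N\lambda^N+\lambda\leq2L\quad\text{for }i\geq2.
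\end{equation}

\medskip
\textbf{Step 2: Choosing the shift $t$.}

\smallskip
Since $L\geq1$, there is an integer $t$ with $6L\leq t\leq7L$. Put
\[
\gamma=\lambda^N-\lambda-t,\qquad z_i=t-(\lambda_i^N-\lambda_i)\quad\text{for }i\geq2.
\]
The list of the $z_i$ is invariant under complex conjugation. By \eqref{eq:L}, each $z_i$ is within $2L$ of $t$. Therefore
\[
0<|z_i|\leq t+2L\leq2(t-2L)\leq2\operatorname{Re}z_i,
\]
and
\[
z_2+\dots+z_d\leq9(d-1)L<9dL-L-7L\leq\gamma.
\]
So $\gamma>0$, and the hypotheses of Lemma \ref{lem:signs} hold.

\medskip
\textbf{Step 3: Forming the matrix.}

\smallskip
The polynomial
\[
(x-\gamma)(x+z_2)\cdots(x+z_d)=\prod_{i=1}^d\big(x-(\lambda_i^N-\lambda_i-t)\big)
\]
has integer coefficients, since they are symmetric integral polynomials in $\lambda_1,\dots,\lambda_d$. By Lemma \ref{lem:signs}, it equals $x^d-b_1x^{d-1}-\dots-b_d$ with positive integers $b_k$. It vanishes at $\gamma$, so Lemma \ref{lem:matrix} gives $d_{PF}(\lambda)\leq dN$. Now apply \eqref{eq:N}.
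\end{proof}

\begin{ex}[Pisot numbers]\label{ex:pisot}
Let $\lambda$ be a Pisot number of degree $d\geq2$, so that $|\lambda_i|<1$ for $i\geq2$ and $\rho<1/\lambda$. By a theorem of Siegel \cite{Siegel}, no Pisot number is smaller than the real root $1.3247\ldots$ of $x^3-x-1$. Hence $1/(1-\rho)<4.1$, and $d_{PF}(\lambda)\leq9d\log(25d)$.
\end{ex}

\section{The arithmetic bounds}\label{sec:arithmetic}

Let $\Lambda$ be a lattice in a $d$-dimensional Euclidean space. Denote its covolume by $V$, and its covering radius, the greatest distance from a point of the space to $\Lambda$, by $\ell$. The \emph{Hermite-like thickness} of $\Lambda$ is $\tau=\ell^2/V^{2/d}$. Following Bayer Fluckiger \cite{Bayer}, $\tau_{\min}(\mathcal O_{\mathbb K})$ is the infimum of $\tau$ for the lattice $\mathcal O_{\mathbb K}\subset\mathbb K\otimes_{\mathbb Q}\mathbb R$ over the inner products $\operatorname{Trace}(\alpha x\bar y)$, where all components of $\alpha\in\mathbb K\otimes_{\mathbb Q}\mathbb R$ are real and positive.

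\begin{proof}[Proof of Theorem \ref{thm:yazdi}]
For any inner product, the lattice translates of a cube of side $2\ell$ cover the space. Hence $(2\ell)^d\geq V$, which gives $\tau_{\min}(\mathcal O_{\mathbb K})^{d/2}\geq2^{-d}$. Also $|D_{\mathbb K}|\geq1$, since the discriminant is a non-zero integer. As $d\geq3$, the bound in Theorem \ref{thm:yazdi} is therefore at least
\[
2^{-d}\Big(\frac{8d}{1-\rho}\Big)^{d}\geq\frac{(4d)^3}{1-\rho}\geq\frac{2d\log(25d)}{1-\rho}.
\]
By Theorem \ref{thm:main}, the last quantity is at least $d_{PF}(\lambda)\geq d_{PF}^{irr}(\lambda)$.
\end{proof}

\section{Questions}\label{sec:questions}

Since $d_{PF}(\lambda)\geq d$, for fixed $\rho$ the bound in Theorem \ref{thm:main} exceeds the true value by a factor of order at most $\log d$.

\begin{question}
Is there an absolute constant $C$ such that $d_{PF}(\lambda)\leq Cd/(1-\rho)$ for every Perron number of degree $d\geq2$?
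\end{question}

For fixed degree, our upper bound is linear in $1/(1-\rho)$, whereas the lower bound of \cite{YazdiLower} depends on the positions of the non-real conjugates.

\begin{question}
Fix $d\geq3$. How fast does the largest value of $d_{PF}(\lambda)$, among Perron numbers of degree $d$ and spectral ratio at most $\rho$, grow as $\rho\to1$?
\end{question}

\end{document}
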